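\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\diag}{\operatorname{diag}}

\title{A Short Classification of the 4-Regular Graphs that Allow\\ Two Distinct Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $G$, let $q(G)$ be the least number of distinct eigenvalues of a real symmetric matrix whose nonzero off-diagonal entries occur exactly at the edges of $G$. Barrett, Fallat, Furst, Nasserasr, Rooney and Tait proved that the connected $4$-regular graphs with $q(G)=2$ are the closed candles and fifteen sporadic graphs. Their proof combines a computer enumeration with a long analysis of distance partitions. We give a short, self-contained proof that needs no computer. On nine or more vertices, a triangle forces one of three graphs. In the absence of triangles, two vertices with the same neighbors force a closed candle, and otherwise the graph is one of five bipartite graphs.\\

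\noindent {\bf Keywords} inverse eigenvalue problem for graphs, orthogonal matrices, $q$-parameter, regular graphs, twin vertices.\\

\noindent {\bf AMS subject classification} 05C50, 15A18, 15A29.
\end{abstract}

\section{Introduction}\label{Introduction}

Given a graph $G$, write $\mathcal{S}(G)$ for the set of real symmetric matrices $M=[m_{uv}]$, indexed by $V(G)$, in which an off-diagonal entry $m_{uv}$ is nonzero exactly when $uv$ is an edge. The diagonal is unrestricted. The least number of distinct eigenvalues of a member of $\mathcal{S}(G)$ is denoted by $q(G)$. This parameter comes from the inverse eigenvalue problem for graphs, and its basic theory is developed in \cite{Ahmadi}. Shifting and scaling show that a graph with at least one edge has $q(G)=2$ if and only if $\mathcal{S}(G)$ contains an orthogonal matrix.

A connected graph of order $n$ with $q(G)=2$ has at least $2n-4$ edges \cite{Sparsity}, so four is the first degree in which there can be infinitely many regular examples. Barrett, Fallat, Furst, Nasserasr, Rooney and Tait \cite[Theorem 2.4]{Regular} determined all of them in that degree. For diameter two, they bound the order by ten, search the $84$ connected $4$-regular graphs of orders six to ten by computer, and examine the thirteen survivors individually. For larger diameter, they follow the possible positions of six ``extra edges'' in a breadth-first search through several levels of cases.

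Here we reprove their theorem (Theorem \ref{Main}) without dividing by diameter. Graphs on at most eight vertices have complements of degree at most three and are easily listed. In a larger graph we start from a triangle or from two vertices with the same neighbors, and either one determines the graph after a few steps. When neither is present, a bipartite double cover reduces the problem to a short lemma on bipartite graphs. The cited results are given for credit only; everything we use is proved below.

Graphs are finite and simple throughout.

\subsection{Preliminaries}\label{Preliminaries}

We write $u\sim v$ for adjacency, $N(v)$ for the set of neighbors of $v$, and $N_i(v)$ for the set of vertices at distance $i$ from $v$. Two distinct vertices are \emph{twins} if they have the same neighbors; twins are never adjacent. The symbols $K_n$, $K_{m,n}$, $C_n$ and $Q_n$ have their usual meanings, $\Box$ is the Cartesian product, and $C(n,\pm i,\pm j)$ is the circulant graph on $\mathbb{Z}/n\mathbb{Z}$ with differences $\pm i,\pm j$. The all-ones matrix is $J$.

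The first lemma collects the consequences of orthogonality that drive the proof. Part (a) is the unique shortest path condition of \cite{Ahmadi}, which is also the main tool of \cite{Regular}. The computation behind part (c) is used in \cite{Regular} to exclude two graphs of order nine.

\begin{lemma}\label{Local}
Let $G$ be connected and let $M\in\mathcal{S}(G)$ be orthogonal.
\begin{enumerate}[(a)]
\item Two nonadjacent vertices never have exactly one common neighbor. In particular, $G$ has no cut vertex.
\item If nonadjacent vertices $u,w$ have exactly two common neighbors $s,t$, then $m_{us}m_{sw}=-m_{ut}m_{tw}$. Hence the product of the entries of $M$ around the cycle $(u,s,w,t)$ is negative.
\item Suppose that every edge lies in at most one triangle. If three edges of a $4$-cycle lie in no triangle, then neither does the fourth.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\neq w$ we have
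\[
0=[M^2]_{uw}=m_{uw}(m_{uu}+m_{ww})+\sum_{s\in N(u)\cap N(w)}m_{us}m_{sw},
\]
and every term of the sum is nonzero. This gives (b) and the first statement of (a). A cut vertex would be the only common neighbor of two of its neighbors, chosen in different components. Under the hypothesis of (c), the same equation shows that an edge $uw$ lies in no triangle if and only if $m_{uu}+m_{ww}=0$. If this holds for three edges of a $4$-cycle, an alternating sum gives it for the fourth.
\end{proof}

To show that $q(G)=2$ it suffices to find $M\in\mathcal{S}(G)$ whose square is a scalar matrix. One may also use a \emph{tight frame}, that is, a family of vectors $f_v$ with $\sum_v f_vf_v^T=cI$ for some $c>0$. Its Gram matrix has no eigenvalues other than $0$ and $c$, so it is enough that distinct vertices be adjacent exactly when their vectors are not orthogonal.

A \emph{joined duplication} of a vertex $v$ adds a new vertex adjacent to $v$ and to all of $N(v)$. The two constructions in the next lemma come from \cite{Ahmadi} and \cite{Levene}, respectively.

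\begin{lemma}\label{Operations}
Let $G$ be connected with $q(G)=2$. Then $q(G\Box K_2)=2$, and $q(G')=2$ whenever $G'$ arises from $G$ by a joined duplication.
\end{lemma}

\begin{proof}
Let $M\in\mathcal{S}(G)$ be orthogonal. The matrix $\left[\begin{smallmatrix}M&I\\I&-M\end{smallmatrix}\right]\in\mathcal{S}(G\Box K_2)$ has square $2I$. The projection $(I+M)/2$ is the Gram matrix of a tight frame of nonzero vectors $f_v$. Replacing $f_v$ by two copies of $f_v/\sqrt2$ keeps the frame tight and duplicates $v$.
\end{proof}

\section{Certain 4-Regular Graphs that Allow Two Distinct Eigenvalues}\label{Statement}

For $k\geq3$, the \emph{closed candle} $H_k$ consists of $k$ pairs of vertices arranged in a cycle, with all four edges present between consecutive pairs and no other edges. Thus $H_3$ is the octahedron and $H_4\cong K_{4,4}$. The following lemma is due to \cite{Regular}; signed matrices with this pattern also appear in the work of McKee and Smyth \cite{McKeeSmyth}.

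\begin{lemma}\label{Candle}
Every closed candle has $q(H_k)=2$.
\end{lemma}

\begin{proof}
Let $P$ be the cyclic shift matrix of order $k$ and let $E=\left[\begin{smallmatrix}1&-1\\1&-1\end{smallmatrix}\right]$. Since $E^2=0$ and $EE^T+E^TE=4I$, the matrix $P\otimes E+P^T\otimes E^T\in\mathcal{S}(H_k)$ has square $4I$.
\end{proof}

Table \ref{Names} describes the sporadic graphs under the names they have in \cite{Regular}. It refers to four cubic graphs of order eight. The first is the M\"obius ladder $W=C(8,\pm1,\pm4)$. The graphs $F_1$ and $F_2$ are obtained from $K_{3,3}$ and $K_3\Box K_2$, respectively, by expanding one vertex into a triangle. The graph $F_4$ is the cubic graph formed by joining two copies of $K_4-e$ with two edges. Note that $F_i$ has exactly $i$ triangles.

\begin{table}[ht]
\centering
\begin{tabular}{l|l}
Graph & Description\\
\hline
$R_{7,1}$ & the complement of $C_7$\\
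$R_{8,2}$, $R_{8,3}$, $R_{8,4}$ & the complements of $F_4$, $F_2$, $F_1$, respectively\\
$R_{8,5}$ & $K_4\Box K_2$, the complement of $Q_3$\\
$R_{8,6}$ & $C(8,\pm1,\pm2)$, the complement of $W$\\
$R_{10,2}$ & $W$, with one new vertex joined to its even vertices and one to its odd vertices\\
$R_{10,3}$ & $Q_3$ after joined duplication of two antipodal vertices\\
$R_{10,4}$ & $K_{5,5}$ minus a perfect matching\\
$R_{12,3}$ & $C(12,\pm1,\pm3)$, which is $K_{6,6}$ minus the edges of a $12$-cycle\\
$R_{14,1}$ & the point--line non-incidence graph of the Fano plane
\end{tabular}
\caption{The named sporadic graphs.}\label{Names}
\end{table}

\begin{theorem}[\cite{Regular}]\label{Main}
A connected $4$-regular graph $G$ has $q(G)=2$ if and only if it is one of the following:
\begin{enumerate}[(1)]
\item $K_5$;
\item $R_{7,1}$, $R_{8,2}$, $R_{8,3}$, $R_{8,4}$, $R_{8,5}$ or $R_{8,6}$;
\item $K_3\Box C_4$, $K_{3,3}\Box K_2$, $R_{10,2}$, $R_{10,3}$, $R_{10,4}$, $R_{12,3}$ or $R_{14,1}$;
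\item $Q_4$;
\item $H_k$ with $k\geq3$.
\end{enumerate}
\end{theorem}

Sections \ref{Small} and \ref{Large} show that the list is complete. Section \ref{Sporadic} supplies matrices for items (1)--(4) and is independent of those two sections.

\section{Proof of Theorem \ref{Main} for Graphs of Small Order}\label{Small}

We begin with the classical list of cubic graphs of order eight.

\begin{lemma}\label{Cubic}
Every cubic graph on eight vertices is one of $2K_4$, $F_4$, $F_2$, $F_1$, $Q_3$ and $W$.
\end{lemma}

\begin{proof}
If the graph contains $K_4$, it is $2K_4$. If it contains an induced $K_4-e$, then the other four vertices span five edges, and it is $F_4$. If it contains a triangle but no $K_4-e$, contracting the triangle gives a simple cubic graph of order six. The latter has a $2$-regular complement, so it is one of the vertex-transitive graphs $K_{3,3}$ and $K_3\Box K_2$. This gives $F_1$ or $F_2$.

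If there is no triangle, the four non-neighbors of a vertex $v$ span three edges, which form a star or a path. The leaves of a star must form a $6$-cycle with $N(v)$. For a path $prst$, we may write $N(v)=\{1,2,3\}$ with $r\sim1$ and $s\sim2$, and then $p\sim2,3$ and $t\sim1,3$. So there are at most two triangle-free graphs, and they are $Q_3$ and $W$.
\end{proof}

\begin{lemma}\label{SmallLemma}
A $4$-regular graph $G$ with at most eight vertices and $q(G)=2$ is $H_3$, $H_4$, or a graph in item (1) or (2) of Theorem \ref{Main}.
\end{lemma}

\begin{proof}
By taking complements and using Lemma \ref{Cubic}, we see that the only other $4$-regular graph of order at most eight is the complement of $C_3\cup C_4$. An orthogonal matrix for that graph would have the form
\[
\begin{bmatrix}A&B\\B^T&D\end{bmatrix},\qquad A=A_1\oplus A_2,\quad A_1,A_2\in\mathcal{S}(K_2),\quad D=\diag(d_1,d_2,d_3),
\]
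where $B$ is $4\times3$ with no zero entry. As in \cite{Regular}, we use the equations $B^TB=I-D^2$, $AB=-BD$ and $BB^T=I-A^2$.

By the first two, the columns of $B$ are orthogonal eigenvectors of $A$ with eigenvalues $-d_i\in(-1,1)$. Since $B$ has no zero entry, each $-d_i$ is an eigenvalue of both $A_1$ and $A_2$. These two blocks have simple eigenvalues, so the eigenspaces of $A$ have dimension at most two. Hence the $-d_i$ take at least two values, and therefore include every eigenvalue of $A$. Now $I-A^2$ is invertible, whereas $BB^T$ has rank at most three.
\end{proof}

\section{Matrices for the Sporadic Graphs}\label{Sporadic}

\begin{lemma}\label{SporadicLemma}
Each of the fifteen graphs in items (1)--(4) of Theorem \ref{Main} has $q(G)=2$.
\end{lemma}

\begin{proof}
The matrix $J$ gives $q(K_n)=2$ for $n\geq2$. Lemma \ref{Operations} then covers $K_4\Box K_2$, $K_3\Box C_4=K_3\Box K_2\Box K_2$, $Q_4$ and $R_{10,3}$, exactly as in \cite{Regular}.

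\medskip\noindent\emph{The remaining bipartite graphs.} If $B$ is square and $BB^T$ is a nonzero scalar matrix, then the square of $\left[\begin{smallmatrix}0&B\\B^T&0\end{smallmatrix}\right]$ is scalar. The choice $B=3I-2J$ of order three gives $K_{3,3}$, and hence $K_{3,3}\Box K_2$. For the other three graphs take the following matrices $B$. (In a negacyclic matrix, an entry changes sign when it wraps around.)
\begin{center}
\begin{tabular}{l|l|l}
Graph & Type of $B$ & First row\\
\hline
$R_{10,4}$ & circulant & $(2,2,2c,-c,0)$, where $c=1+\sqrt3$\\
$R_{12,3}$ & negacyclic & $(2,3,6,-4,0,0)$\\
$R_{14,1}$ & circulant & $(-1,1,1,0,1,0,0)$
\end{tabular}
\end{center}
In each case the first row is orthogonal to its shifts. The first graph is also covered by \cite{BaileyCraigen}, and the last matrix is the familiar weighing matrix of order seven, used in \cite{McKeeSmyth,Regular}.

\medskip\noindent $R_{7,1}$: The vectors
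\[
f_0=(\sqrt{54},0,0),\quad f_{\pm1}=\sqrt2\,(0,1,\pm3),\quad f_{\pm2}=(2,-6,\pm2),\quad f_{\pm3}=(4,3,\pm5)
\]
form a tight frame with constant $94$, and $f_i\perp f_j$ exactly when $i-j\equiv\pm1\pmod 7$.

\medskip\noindent $R_{8,4}$: In $\mathbb{R}^3$ take $e_1,e_2,e_3$, the three vectors $e_i-e_j$ with $i<j$, and two copies of $(1,1,1)/\sqrt2$. This frame is tight because $I+(3I-J)+J=4I$, and its orthogonal pairs form $F_1$.

\medskip\noindent $R_{8,6}$: Let $P$ be the negacyclic shift of order eight, so that $P^4+P^{-4}=0$, and let $D=\diag(1,-1,\ldots,1,-1)$, so that $DP=-PD$. The two summands of
\[
M=2(P+P^{-1})+D(P^2+P^{-2}-2I)\in\mathcal{S}(R_{8,6})
\]
anticommute. Hence $M^2=4(P+P^{-1})^2+(P^2+P^{-2}-2I)^2=14I$.

\medskip\noindent $R_{10,2}$: Keep $D$, but let $P$ be the cyclic shift of order eight. Put $x=(1,0,-1,0,1,0,-1,0)^T$,
\[
A=2(P+P^{-1})+D(P^4-2I),\qquad B=2\,[\,x\ \ Px\,],\qquad Z=\diag(1,-1).
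\]
Then $A^2=13I+4(P^2-P^4+P^6)=17I-BB^T$, $AB=-BZ$ and $B^TB=16I$. So the matrix $\left[\begin{smallmatrix}A&B\\B^T&Z\end{smallmatrix}\right]\in\mathcal{S}(R_{10,2})$ has square $17I$.

\medskip\noindent $R_{8,2}$ and $R_{8,3}$: We reproduce the matrices found in \cite{Regular}. With $\alpha=(\sqrt5+1)/2$, $\beta=\alpha-1$ and $s=\sqrt2$, they are
{\small
\[
\left[\begin{array}{rrrrrrrr}
1&1&1&0&0&1&0&-1\\
1&1&-1&0&-1&0&0&1\\
1&-1&0&\beta&0&0&\alpha&0\\
0&0&\beta&0&1&1&0&\alpha\\
0&-1&0&1&-1&1&-1&0\\
1&0&0&1&1&-1&-1&0\\
0&0&\alpha&0&-1&-1&0&\beta\\
-1&1&0&\alpha&0&0&\beta&0
\end{array}\right],\qquad
\left[\begin{array}{rrrrrrrr}
2&s&0&-s&s&0&0&s\\
s&0&s&0&-2&-2&0&0\\
0&s&-2&s&0&-s&-s&0\\
-s&0&s&0&0&0&-2&2\\
s&-2&0&0&1&0&-2&-1\\
0&-2&-s&0&0&-1&1&2\\
0&0&-s&-2&-2&1&-1&0\\
s&0&0&2&-1&2&0&1
\end{array}\right].
\]}%
Their squares are $5I$ and $12I$, and their off-diagonal zeros form $F_4$ and $F_2$, respectively.
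\end{proof}

\section{Proof of Theorem \ref{Main} for Graphs of Large Order}\label{Large}

In this section $G$ is a connected $4$-regular graph with at least nine vertices, and $M\in\mathcal{S}(G)$ is orthogonal. We refer to the three parts of Lemma \ref{Local} simply as (a), (b) and (c).

\subsection{Graphs with a triangle}

\begin{lemma}\label{TwoTriangles}
If some edge $uv$ lies in more than one triangle, then $G\cong R_{10,3}$.
\end{lemma}

\begin{proof}
Let $S=(N(u)\cup N(v))\setminus\{u,v\}$. Among the vertices outside $S\cup\{u,v\}$, let $X$ consist of those with a neighbor in $S$, and let $Y$ consist of the rest.

\medskip\noindent\emph{Case 1: $uv$ lies in exactly two triangles.}

Write $N(u)=\{v,a,b,u'\}$ and $N(v)=\{u,a,b,v'\}$, so that $S=\{a,b,u',v'\}$. By (a), applied to $u',v$ and to $v',u$, both $u'$ and $v'$ have a neighbor in $S$. Thus each vertex of $S$ has at most two neighbors in $X$.

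We claim that each $x\in X$ has at least three neighbors in $S$. By (a), $x$ cannot have exactly one neighbor in $\{a,b,u'\}$, nor exactly one in $\{a,b,v'\}$. So the claim can fail only if $N(x)=\{a,b,z,z'\}$ with $z,z'\notin S$. In that case write $N(a)=\{u,v,x,t\}$. Each of the four vertices $u',v',z,z'$ is adjacent to exactly one of $u,v,x$, so by (a), applied with $a$, each is equal or adjacent to $t$. It follows that
\[
\{t\}\cup N(t)=\{a,u',v',z,z'\}.
\]
But then $t$ is one of $u',v',z,z'$, and so has a fifth neighbor among $u,v,x$. The claim follows.

At most eight edges join $S$ to $X$, so $|X|\leq2$. Hence $Y\neq\emptyset$, and there is an edge $xy$ with $x\in X$ and $y\in Y$. The vertex $y$ has a neighbor $w\in Y$. The neighbors of $x$ other than $y$ all lie in $S$, so the pair $x,w$ violates (a). This case does not occur.

\medskip\noindent\emph{Case 2: $uv$ lies in three triangles.}

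Write $S=\{a,b,c\}$. Each vertex of $S$ has at most two neighbors in $X$, and by (a) each vertex of $X$ has at least two in $S$. So $|X|\leq3$ and $Y\neq\emptyset$. Let $y\in Y$ have a neighbor in $X$, and suppose that this neighbor is adjacent to $a$ and $b$. By (a), each of $a,b$ has two neighbors in $X$, and these are adjacent to $y$. Then $c$ is adjacent to neither $a$ nor $b$, so it too has two neighbors in $X$. Every vertex of $X$ is adjacent to $a$ or $b$, so $y$ is adjacent to all of $X$.

Since $y$ has a neighbor in $Y$ and is not a cut vertex, a second vertex $y'\in Y$ has a neighbor in $X$. It is likewise adjacent to all of $X$. Each vertex of $X$ therefore has exactly two neighbors in $S$, so $|X|=3$ and $S\cup X$ induces a $6$-cycle. Let $w$ be the fourth neighbor of $y$. If $w\neq y'$, then (a), applied to $w$ and a vertex of $X$, gives $w\sim y'$, and $w$ is a cut vertex. Hence $y\sim y'$ and $G\cong R_{10,3}$.
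\end{proof}

\begin{lemma}\label{OneTriangle}
If $G$ has a triangle and every edge lies in at most one triangle, then $G\cong K_3\Box C_4$ or $G\cong R_{10,2}$.
\end{lemma}

\begin{proof}
Let $abc$ be a triangle. The remaining neighbors of $a$, $b$ and $c$ form three disjoint pairs $A=\{a_1,a_2\}$, $B=\{b_1,b_2\}$ and $C=\{c_1,c_2\}$. By (a), applied to $a_i$ and $b$, the vertex $a_i$ has a neighbor in $B$. By symmetry, every vertex in one of the pairs has a neighbor in each of the other two.

Call a pair \emph{closed} if its two vertices are adjacent, and \emph{open} otherwise. The edge $aa_i$ lies in a triangle only if $A$ is closed. Applying (c) to the cycle $(a,a_i,b_j,b)$, we obtain the following.
\begin{equation}\tag{$*$}\label{star}
\text{If $A$ and $B$ are open, then every edge between them lies in a triangle.}
\end{equation}

Suppose that a vertex has two neighbors in another pair, say $N(a_1)=\{a,b_1,b_2,c_1\}$. Then $A$ is open. So is $B$, since an edge $b_1b_2$ would lie in two triangles. By \eqref{star}, both $a_1b_1$ and $a_1b_2$ lie in triangles, and the third vertex of each can only be $c_1$. This puts $a_1c_1$ in two triangles, a contradiction. Hence any two of the pairs are joined by a perfect matching, and the three matchings form either two triangles or a $6$-cycle.

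If $A$ is open, the fourth neighbor $x_A$ of $a_1$ is not among the nine vertices named so far. By (a), applied to $x_A$ and $a$, it is also the fourth neighbor of $a_2$. Define $x_B$ and $x_C$ in the same way when $B$ and $C$ are open.

\medskip\noindent\emph{Case 1: The matchings form triangles $a_1b_1c_1$ and $a_2b_2c_2$.}

If $A$ is closed and $B$ is open, then $a_2$ and $b_1$ violate (a). So the pairs are all closed or all open.

If they are all closed, then $G\cong K_3\Box K_3$. Let $\pi_0,\pi_1,\pi_2$ be the products of the entries of $M$ around $abc$, $a_1b_1c_1$ and $a_2b_2c_2$. Any two of these triangles span a prism whose three $4$-cycles have negative products, by (b). Multiplying the three products counts each rung of the prism twice, so $\pi_i\pi_j<0$ whenever $i\neq j$. No three real numbers have this property.

So the pairs are all open. The vertices $x_A,x_B,x_C$ are distinct, because no edge of $a_1b_1c_1$ lies in a second triangle. Since $N(b_1)=\{b,a_1,c_1,x_B\}$, applying (a) to $x_A$ and $b_1$ gives $x_A\sim x_B$. By symmetry $x_Ax_Bx_C$ is a triangle, and $G\cong K_3\Box C_4$.

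\medskip\noindent\emph{Case 2: The matchings form the cycle $(a_1,b_1,c_1,a_2,b_2,c_2)$.}

An edge between $A$ and $B$ now lies in a triangle only if both pairs are open and $x_A=x_B$, and similarly for the other pairs. If no pair is open, the cycle $(a_1,b_1,c_1,a_2)$ violates (c). If only $A$ is open, then $x_A$ is a cut vertex. So we may assume that $A$ and $B$ are open, and \eqref{star} gives $x_A=x_B$. Then $C$ is closed, for otherwise $x_C=x_A$ would have degree six.

All edges are now known. The cycle $(a,a_1,c_2,b_2,b,b_1,c_1,a_2)$ and its four long diagonals form $W$, and its vertices are joined alternately to $c$ and to $x_A$. Thus $G\cong R_{10,2}$.
\end{proof}

\subsection{Triangle-free graphs}

\begin{lemma}\label{Twins}
If $G$ is triangle-free and has twins, then $G$ is a closed candle.
\end{lemma}

\begin{proof}
Let $u,u'$ be twins and let $S=N(u)$. Each $s\in S$ has two further neighbors, both outside $S$. Regard $s$ as an edge joining them. This defines a loopless multigraph $\Gamma$ with four edges, whose vertices are the ends of these edges. The degree of $x$ in $\Gamma$ is $|N(x)\cap S|$, which is at least two by (a).

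Suppose that $s$ joins $x$ to $x'$ in $\Gamma$, and let $z\in N(x)\setminus S$. Then $z$ is not adjacent to $s$, $u$ or $u'$, so (a), applied to $z$ and $s$, gives $z\sim x'$. Hence $x$ and $x'$ have the same neighbors outside $S$, and so the same degree in $\Gamma$. Every component of $\Gamma$ is therefore regular of degree at least two, and $\Gamma$ is a quadruple edge, a $4$-cycle, or two disjoint double edges.

A quadruple edge gives $G\cong K_{4,4}$, which has too few vertices. Suppose that $\Gamma$ is a $4$-cycle. If its edges $s$ and $t$ meet at $x$, then (b), applied to $u,x$ and to $u',x$, gives $m_{u's}/m_{us}=m_{u't}/m_{ut}$. So this ratio has a constant value $\rho\neq0$ on $S$, and
\[
[M^2]_{uu'}=\rho\sum_{s\in S}m_{us}^2\neq0,
\]
a contradiction.

Thus $\Gamma$ consists of two disjoint double edges. This means that $u'$ is the only twin of $u$, and that $S$ is the union of two pairs of twins. The same argument applies to those pairs. By connectivity, $V(G)$ splits into pairs of twins, each completely joined to exactly two others, so $G$ is a closed candle.
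\end{proof}

The last lemma is purely combinatorial. Its second case is the known classification of bipartite $(0,2)$-graphs of degree four \cite{Brouwer}, and the argument by cycles in $K_4$ appears in Boothby and DeVos \cite[Lemma 4.2]{BoothbyDeVos}. Those authors also treat twins separately in their classification of the edge-transitive $4$-regular graphs of girth four.

\begin{lemma}\label{Bipartite}
Let $F$ be a connected bipartite $4$-regular graph without twins, in which no two vertices have exactly one common neighbor. Then $F$ is $R_{10,4}$, $R_{12,3}$, $K_{3,3}\Box K_2$, $R_{14,1}$ or $Q_4$.
\end{lemma}

\begin{proof}
Given a vertex $v$, call $N(x)\cap N(v)$ the \emph{label} of $x\in N_2(v)$. Every label has at least two elements, and each vertex of $N(v)$ lies in the labels of exactly three vertices. Hence $|N_2(v)|\leq6$, with equality only if all labels are pairs.

\medskip\noindent\emph{Case 1: $|N_2(v)|\leq5$ for some $v$.}

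We show that $N_4(v)$ is empty. Suppose that $w\in N_4(v)$, and let $z\in N_3(v)$ be any neighbor of $w$. A neighbor of $z$ in $N_2(v)$ has at least two neighbors in each of the disjoint sets $N(v)$ and $N(w)$, hence exactly two in each. So the neighbors of $z$ in $N_2(v)$ are labeled by pairs. There are at most three of these neighbors, and no vertex of $N(v)$ is adjacent to exactly one of them. Their labels are therefore two or three copies of one pair, or the three sides of a triangle. In the latter event, the fourth vertex of $N(v)$ has three other neighbors in $N_2(v)$, contrary to $|N_2(v)|\leq5$. So every such $z$ has at least two neighbors in $N_2(v)$, all with the same label.

Now take $x\in N_2(v)$ with two neighbors $z,z'\in N(w)$. Choose neighbors $x'$ of $z$ and $x''$ of $z'$ in $N_2(v)\setminus\{x\}$. Then $x,x',x''$ have the same label $\{i,j\}$. If $x'=x''$, then $x$ and $x'$ are twins. Otherwise $i$ and $j$ are twins. This contradiction shows that $N_4(v)=\emptyset$.

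The side of the bipartition containing $v$ thus has $m\leq6$ vertices, and by regularity so does the other side. Since $K_{4,4}$ has twins, $m\geq 5$. If $m=5$, then $F\cong R_{10,4}$. If $m=6$, then $F$ is $K_{6,6}$ minus a $2$-factor. A $4$-cycle in that factor would give twins, so the factor is $C_{12}$ or $2C_6$. These yield $R_{12,3}$ and $K_{3,3}\Box K_2$, respectively.

\medskip\noindent\emph{Case 2: $|N_2(v)|=6$ for every $v$.}

Any two vertices now have zero or two common neighbors. Fix $v$. The labels identify $N_2(v)$ with the six edges of the complete graph $K$ on $N(v)$. For $z\in N_3(v)$, the neighbors of $z$ in $N_2(v)$ form a subgraph $C_z$ of $K$ with all degrees zero or two, so $C_z$ is a triangle or a $4$-cycle. Two edges $ij$ and $ik$ of $K$ have exactly one common neighbor in $F$ besides $i$, so they lie together in exactly one $C_z$. A triangle and a $4$-cycle of $K$ always share two adjacent edges. Hence the $C_z$ are either the three $4$-cycles or the four triangles of $K$, each occurring once.

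With the $4$-cycles, all edges are known and $F$ is a uniquely determined graph of order $14$. It is $R_{14,1}$, since that graph has order $14$ and satisfies the hypotheses of this case. With the triangles, take $z\in N_3(v)$ and let $w$ be its neighbor in $N_4(v)$. Each edge of $C_z$ needs a second common neighbor with $w$, and this must be the other triangle containing that edge. So $w$ is adjacent to all of $N_3(v)$, and $F\cong Q_4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
The listed graphs have $q(G)=2$ by Lemmas \ref{Candle} and \ref{SporadicLemma}. Conversely, let $G$ be connected and $4$-regular with $q(G)=2$. By Lemmas \ref{SmallLemma}, \ref{TwoTriangles}, \ref{OneTriangle} and \ref{Twins}, we may assume that $G$ has at least nine vertices, no triangles and no twins. Adjacent vertices then have no common neighbor, so by (a) no two vertices have exactly one. If $G$ is bipartite, Lemma \ref{Bipartite} finishes the proof.

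Otherwise let $F$ be the bipartite double cover of $G$, with vertex set $V(G)\times\{0,1\}$ and with $(u,0)\sim(w,1)$ whenever $u\sim w$. It is connected because $G$ is connected and not bipartite. The vertices $(u,i)$ and $(w,i)$ have as many common neighbors as $u$ and $w$ do, so $F$ satisfies the hypotheses of Lemma \ref{Bipartite}. But $F$ has at least $18$ vertices, and the graphs in that lemma have at most $16$.
\end{proof}

\section{Further Observations and Related Problems}

The sign argument in Case 1 of Lemma \ref{OneTriangle} applies to any induced $K_3\Box K_3$ whose nonadjacent vertices have no further common neighbors. It therefore also gives the bound $q(K_m\Box K_n)\geq3$ for $m,n\geq3$, obtained in \cite[Lemma 3.3]{Regular} by a block matrix computation. Other lower bounds on $q$ that come from cycles can be found in \cite{FGHP}.

The proof makes almost no use of the fact that the entries are real.

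\begin{proposition}
A connected $4$-regular graph is the graph of a complex Hermitian matrix with exactly two distinct eigenvalues if and only if it is listed in Theorem \ref{Main}.
\end{proposition}

\begin{proof}
Normalize the matrix so that $M^2=I$, and take products along oriented cycles. Lemma \ref{Local} holds as stated, and so does Lemma \ref{SmallLemma}, with conjugate transposes in its proof. In Lemma \ref{Twins} we obtain $[M^2]_{u'u}=\rho\sum_s|m_{us}|^2\neq0$. In Lemma \ref{OneTriangle}, the numbers $\pi_0\overline{\pi}_1$, $\pi_1\overline{\pi}_2$ and $\pi_2\overline{\pi}_0$ would all be negative, although their product is $|\pi_0\pi_1\pi_2|^2$. The entries of $M$ are used nowhere else in proving that the list is complete.
\end{proof}

For signed adjacency matrices, the graphs with two eigenvalues are known in degree at most four \cite{HouTangWang,McKeeSmyth}, and the orthogonal ones of degree five are classified in \cite{LevitMohar}. The study of $5$-regular graphs with $q(G)=2$ was proposed in \cite{Regular}. The division by triangles and twins suggests a first step.

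\begin{problem}
Determine the connected triangle-free $5$-regular graphs $G$ with $q(G)=2$ that have a pair of twins.
\end{problem}

\end{document}
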